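\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\bb}{\mathfrak{b}}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Hom}{Hom}

\makeatletter
\newtheorem*{rep@theorem}{\rep@title}
\newenvironment{reptheorem}[1]{\def\rep@title{Theorem \ref{##1}}\begin{rep@theorem}}{\end{rep@theorem}}
\renewenvironment{reptheorem}[1]{\def\rep@title{Theorem \ref{#1}}\begin{rep@theorem}}{\end{rep@theorem}}
\makeatother

\theoremstyle{definition}
\newtheorem{Def}{Definition}[subsection]
\newtheorem{Not}[Def]{Notation}
\newtheorem{Rem}[Def]{Remark}
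\newtheorem{Exm}[Def]{Example}
\theoremstyle{plain}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}

\title{Linkage, obstructed fibres and the Lech--Hironaka inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lech and Hironaka asked whether the Hilbert--Samuel function can only go up along a flat local homomorphism. The question reduces to Artinian closed fibres. We answer it affirmatively whenever the fibre is not of minimal length in its even linkage class. We then answer it for all members, the minimal ones included, of a collection of linkage classes which contains those of all powers of the maximal ideal. Nothing is assumed about the base ring, the characteristic or the residue field extension, and the deformations of the fibre may be obstructed. The question for the remaining minimal fibres is left open.
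\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The source of a flat morphism of schemes is expected to be at least as singular as its target. A basic measure for the singularity of a local ring $(A,\mm_A)$ is its Hilbert function, together with the iterated sums
\[
H^0_A(n)\coloneqq \len(\mm_A^n/\mm_A^{n+1}),\qquad H^{i+1}_A(n)\coloneqq\sum\nolimits_{j\le n}H^i_A(j).
\]
Thus $H^1_A(n)=\len(A/\mm_A^{n+1})$ is the Hilbert--Samuel function.

Let $R\to S$ be a flat local homomorphism with closed fibre of dimension $d$. Lech asked in \cite{Lech64} whether $H^{d+i}_R\le H^i_S$ for some $i$. Hironaka \cite{Hironaka} asked for the case $i=1$, that is, for
\begin{equation}\label{Eq:LH}
H^{d+1}_R(n)\le H^1_S(n)\qquad\text{for all } n\ge 0.
\end{equation}
Comparing leading coefficients gives the inequality $e(R)\le e(S)$ of multiplicities, which was conjectured in \cite{Lech60} and for which a proof has recently been given in \cite{OpenAI}. This leaves \eqref{Eq:LH} open. Indeed, \eqref{Eq:LH} reduces to the case where $R$ and $S$ are Artinian, and there the inequality of multiplicities is trivial.

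In this article we prove \eqref{Eq:LH} for two new classes of fibres, both defined by linkage. We do not prove it in general. What is missing is stated at the end of \S\ref{Par:Results}.

\subsection{Hironaka fibres}
Call an Artinian local ring $F$ containing a field a \emph{Hironaka fibre} if $H^1_R\le H^1_S$ holds for every flat local homomorphism $R\to S$ whose closed fibre is isomorphic to $F$. As we recall in \S\ref{Sec:Pos}, the inequality \eqref{Eq:LH} holds in general if and only if every such $F$ is a Hironaka fibre. By Larfeldt and Lech \cite{LarfeldtLech}, the problem is also equivalent to a problem on the behaviour of Hilbert functions under localization in rings that need not be excellent.

Earlier results which hold over arbitrary bases put conditions on the deformation theory of $F$.
\begin{enumerate}
\item Lech treated complete intersection fibres in \cite{Lech64}.
\item B.~Herzog \cite{Herzog90} and Jahnel \cite{Jahnel} treated unobstructed fibres, working with algebras over a field.
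\item Herzog \cite{Herzog91,Herzog94} studied fibres for which every deformation is \emph{tangentially flat}, meaning that $\gr S$ is flat over $\gr R$.
\item Richter \cite{Richter} obtained an inequality between higher sums when $\gr F$ is defined by quadratic monomials.
\end{enumerate}

\subsection{The problem with obstructed fibres}
A natural strategy is to move $S$ in a one-parameter family over the fixed ring $R$, until a point of the fibre becomes simple, and to conclude by semicontinuity. For a complete intersection one can perturb the equations at will. In general, it is not enough to know that $F$ deforms to something simple, nor even that $F$ is smoothable. The chosen deformation of $F$ has to be combined with the given deformation over $R$, and if $F$ is obstructed this may be impossible.

We therefore need deformations of $F$ which can be carried out over every base at once. Linkage provides these. A link is determined by a regular sequence, and regular sequences can be lifted and perturbed freely, however obstructed the linked ideals are.

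\subsection{Linkage}\label{Par:Results}
Let $G$ be an Artinian local complete intersection containing a field, and $\jj$ a proper ideal of $G$. We say that a ring isomorphic to $G/\jj$ is \emph{directly linked} to any ring isomorphic to $G/(0:\jj)$. The latter is the zero ring if $\jj=0$.We say that $F$ is \emph{linked in $r$ steps} to $F'$ if there are rings $F=F_0,F_1,\dots,F_r=F'$ such that $F_{j-1}$ is directly linked to $F_j$ for $1\le j\le r$. Only the last ring can be zero. We call $F$ \emph{minimal} if it is not linked in an even number of steps to a ring of smaller length.

Our first main result is the following.

\begin{reptheorem}{Thm:A}
An Artinian local ring containing a field which is not minimal is a Hironaka fibre.
\end{reptheorem}

In each even linkage class, this leaves only rings of one length. The hypothesis can be checked in terms of integral closure (Corollary \ref{Cor:Int}). For example, it holds for a graded quotient of $\kappa[X_1,\dots,X_N]$ which is non-zero in degree $(N-1)(a-1)$ and whose ideal contains a regular sequence of $N$ forms of degree $a$. Example \ref{Exm:Obs} gives such rings which are obstructed and have deformations that are not tangentially flat.

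The second main result concerns the opposite range of degrees, where the rings are minimal.

\begin{reptheorem}{Thm:B}
Let $F'$ be an Artinian local ring containing a field, with $\gr F'=\kappa[X_1,\dots,X_N]/J$. Suppose that for some $a\ge 2$:
\begin{enumerate}
\item[(a)] $(X)^{(N-1)(a-1)}\subseteq J\subseteq (X)^a$, and $J$ contains a regular sequence of $N$ forms of degree $a$;
\item[(b)] $\Hom_{\kappa[X]}(J,\gr F')$ vanishes in degrees $\le -2$.
\end{enumerate}
Then every ring linked to $F'$, in any number of steps, is a Hironaka fibre.
\end{reptheorem}

This applies to $J=(X)^a$ for all $N\ge3$. For $F'$ itself, the conclusion comes from Herzog's criterion for tangential flatness. The new point is that it holds on the whole linkage class, although tangential flatness does not.

The fibres about which we prove nothing are the minimal ones outside the linkage classes of Theorem \ref{Thm:B}.

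\subsection{Conventions}
All rings are commutative and Noetherian. Inequalities between functions are pointwise, and the functions $H^i$ of the zero ring are zero. A power of an ideal with exponent $\le0$ is the unit ideal. For a local ring $A$, we write $\gr A$ for the associated graded ring of the maximal ideal. For an ideal $I$, we write $\ini(I)$ for the kernel of $\gr A\to\gr(A/I)$.

The base is a local ring $(R,\mm,k)$. A bar over an $R$-algebra, or over one of its ideals or elements, denotes the image modulo $\mm$. If $R\to S$ is a flat local homomorphism of Artinian rings, then $\len S=\len R\cdot\len\bar S$, where the length of each ring is taken over itself.

\subsection{Summary}
In \S\ref{Sec:HS} we collect the semicontinuity statements that we need, and recover Lech's theorem on complete intersections.

In \S\ref{Sec:Link} we lift a chain of links from the fibre to $R$, and show that any two chains with the same starting point lie in a common one-parameter family. That links deform flatly goes back to Peskine--Szpiro \cite{PS} and Buchweitz \cite{Buchweitz}. The one-parameter family is a relative version of the generic links of Huneke and Ulrich \cite{HU}.

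Theorem \ref{Thm:A} is proved in \S\ref{Sec:A}. We interpolate between a chain which lowers the length and a chain which goes back and forth. At the generic point, some double link then lowers the length. The pencil spanned by its two regular sequences splits a complete intersection off the fibre.

Theorem \ref{Thm:B} is proved in \S\ref{Sec:B}. Here the same interpolation produces a chain all of whose members are tangentially flat. Condition (a) is modelled on the criterion in \cite{HU} for an ideal not to be linked to a complete intersection. We finish in \S\ref{Sec:Pos} with fibres of positive dimension and with localization.

\section{Hilbert--Samuel functions in families}\label{Sec:HS}

\subsection{Classical inequalities}
\begin{Lem}\label{Lem:Section}
For a local ring $A$ and $u\in\mm_A$, we have $H^0_A\le H^1_{A/(u)}$.
\end{Lem}
\begin{proof}
Take lengths in the exact sequence
\[
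A/\mm_A^n\xrightarrow{\ u\ }A/\mm_A^{n+1}\to A/((u)+\mm_A^{n+1})\to0. \qedhere
\]
\end{proof}

The following is the inequality of Bennett \cite{Bennett}, in the sharper form due to Singh \cite{Singh}.

\begin{Thm}[Bennett, Singh]\label{Thm:BS}
Let $A$ be an excellent local ring, and $\pp$ a prime ideal with $\dim A/\pp=d$. Then $H^d_{A_\pp}\le H^0_A$.
\end{Thm}

We also use the following formula \cite[\S A.2]{Fulton}. Let $M$ be a finite module over a local ring $A$, and let $u\in\mm_A$ be such that $M/uM$ has finite length. Then
\begin{equation}\label{Eq:Herbrand}
\len(M/uM)-\len(0:_Mu)=\sum\nolimits_\pp \len(M_\pp)\cdot\len\big(A/(\pp+(u))\big),
\end{equation}
where $\pp$ runs over the primes in the support of $M$ with $\dim A/\pp=1$.

\subsection{Ambient rings}
\begin{Def}
An \emph{ambient ring} over $R$ is an excellent local ring $(P,\MM,\kappa)$ with a flat local homomorphism $R\to P$ such that $\bar P$ is regular. Its \emph{relative dimension} is $\dim\bar P$.

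A \emph{family} in $P$ is an ideal $I$ such that $P/I$ is flat over $R$ and $\deg I\coloneqq\len(\bar P/\bar I)$ is finite. We allow $I=P$. The \emph{fibre} of $I$ is $\bar P/\bar I$.

A \emph{parameter sequence} in $P$ is a sequence of $\dim \bar P$ elements of $\MM$ whose image is a system of parameters of $\bar P$.
\end{Def}

\begin{Rem}\label{Rem:Flat}
If a sequence $f$ in $\MM$ maps to a regular sequence in $\bar P$, then $f$ is regular and $P/(f)$ is flat over $R$ \cite[Cor.\ to Thm.\ 22.5]{Matsumura}. In particular, $P/(f)$ is an ambient ring if $\bar f$ is part of a regular system of parameters.

If $P$ has relative dimension $0$, then $\MM^n/\MM^{n+1}=\mm^n/\mm^{n+1}\otimes_k\kappa$, so that $H^1_P=H^1_R$.
\end{Rem}

\begin{Rem}\label{Rem:Cohen}
By \cite[Thm.\ 1.1]{AFH}, a local homomorphism from $R$ to a complete local ring $S$ factors as $R\to P\to S$, where $P$ is a complete ambient ring and the second map is surjective. Completing $S$ changes neither $H^1_S$ nor flatness over $R$, and it does not change the closed fibre if that is Artinian. So $F$ is a Hironaka fibre as soon as $H^1_R\le H^1_{P/I}$ for every $R$ and every family $I$ with fibre $F$ in a complete ambient ring $P$.
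\end{Rem}

\subsection{The axis}
Fix an ambient ring $P$ of relative dimension $N$, and a variable $y$.

\begin{Not}
For $c\in\{0,1\}$, put
\[
R_c\coloneqq R[y]_{(\mm,y-c)},\qquad P_c\coloneqq P[y]_{(\MM,y-c)},\qquad P^*\coloneqq P[y]_{\MM P[y]}.
\]
Then $P_c$ is an ambient ring over $R_c$ with closed fibre $\bar P$. We call the prime $\MM P_c$ the \emph{axis}. The localization of $P_c$ at the axis is $P^*$, which is an ambient ring over $R$ of relative dimension $N$. Bars still denote reduction modulo $\mm$, so $\bar P_c$ is regular of dimension $N+1$.

For ideals $K^*\subseteq P^*$ and $K\subseteq P$, we write $K^*\preceq K$ if
\[
H^1_{P^*/K^*}\le H^1_{P/K}\qquad\text{and}\qquad H^1_{\bar P^*/\bar K^*}\le H^1_{\bar P/\bar K}.
\]
In this case $\len(\bar P^*/\bar K^*)\le\len(\bar P/\bar K)$.
\end{Not}

\begin{Lem}\label{Lem:Axis}
Let $L$ be an ideal of $P_c$, and $K$ its image in $P_c/(y-c)=P$. Then $LP^*\preceq K$.
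\end{Lem}
\begin{proof}
The module $M\coloneqq P_c/(L+\MM^{n+1}P_c)$ is supported on the axis, and $P_c/\MM P_c$ is a discrete valuation ring with uniformizer $y-c$. By \eqref{Eq:Herbrand}, the length of $M\otimes_{P_c} P^*$ is at most that of $M/(y-c)M$. This is the first inequality. For the second, apply the first to $L+\mm P_c$.
\end{proof}

\subsection{Complete intersections}
\begin{Lem}[Lech]\label{Lem:Lech}
For any $h_1,\dots,h_N\in\MM$, we have $H^1_R\le H^1_{P/(h)}$.
\end{Lem}
\begin{proof}
Let $x_1,\dots,x_N$ lift a regular system of parameters of $\bar P$, and write $\bar h=U\bar x$ for a square matrix $U$ over $\bar P$. The determinant of $U+y\cdot\mathrm{id}$ is monic in $y$, hence a unit in $\bar P^*$. So the elements $h_i+yx_i$ map to a regular system of parameters of $\bar P^*$. By Remark \ref{Rem:Flat} and Lemma \ref{Lem:Axis} with $c=0$, we get
\[
H^1_R=H^1_{P^*/(h+yx)}\le H^1_{P/(h)}. \qedhere
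\]
\end{proof}

\section{Linkage of families}\label{Sec:Link}
Throughout, $P$ is an ambient ring over $R$ of relative dimension $N$.

\subsection{Links and base change}
\begin{Lem}\label{Lem:Link}
Let $I$ be a family, $f$ a parameter sequence contained in $I$, and $I'\coloneqq (f):I$.
\begin{enumerate}
\item For any proper ideal $\bb\subset R$, the image of $I'$ in $P/\bb P$ is the colon ideal of the images of $(f)$ and $I$.
\item The ideal $I'$ is a family, and $\deg I+\deg I'=\deg (f)$.
\item We have $(f):I'=I$.
\end{enumerate}
\end{Lem}
\begin{proof}
The ring $G\coloneqq P/(f)$ is flat over $R$, and $\bar G$ is Artinian and self-injective. Choose an exact sequence
\[
E_2\to E_1\to G\to P/I\to0
\]
with $E_1,E_2$ finite free over $G$. Since $P/I$ is $R$-flat, the sequence stays exact modulo $\bb$. Dualizing gives a complex $G\to E_1^\vee\to E_2^\vee$, in which the first map has kernel $I'/(f)$. Let $C$ be the cokernel of that map.

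Modulo $\mm$ the complex is exact in the middle, because $\bar G$ is self-injective. Hence $C\to E_2^\vee$ is injective modulo $\mm$. By \cite[Thm.\ 22.5]{Matsumura}, it is then injective with $R$-flat cokernel, so $C$ is $R$-flat. Now the sequence
\[
0\to P/I'\to E_1^\vee\to C\to0
\]
shows that $P/I'$ is $R$-flat. It also stays exact modulo $\bb$, which gives (1). Taking $\bb=\mm$ and using duality over $\bar G$ gives (2).

For (3), we have an inclusion of families $I\subseteq I''\coloneqq (f):I'$. They have the same fibre by (1) and duality over $\bar G$. Since $P/I''$ is $R$-flat, it follows that $(I''/I)\otimes_Rk=0$. Thus $I''=I$ by Nakayama's lemma.
\end{proof}

\begin{Def}
A \emph{chain} of length $r$ in $P$ consists of families $I_0,\dots,I_r$ and parameter sequences $f_1,\dots,f_r$, such that $f_j$ is contained in $I_{j-1}$ and $I_j=(f_j):I_{j-1}$.
\end{Def}

By Lemma \ref{Lem:Link}(3), a chain read backwards is again a chain. Likewise, a parameter sequence $f$ in a family $I$ gives a chain $I,I',I,I',\dots$ of any length in which all sequences equal $f$. We call this the \emph{alternating chain} of $(I,f)$.

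\subsection{Lifting links from the fibre}
In \S\ref{Par:Results} we defined linkage without fixing an embedding. The next lemma shows that this does no harm.

\begin{Lem}\label{Lem:Lift}
Suppose that $P$ is complete. Let $I$ be a proper family whose fibre is linked in $r$ steps to a ring $F'$. Then there is a chain $I_0,\dots,I_r$ in a complete ambient ring $P'$, such that $P'/I_0\cong P/I$ and such that $I_r$ has fibre $F'$.
\end{Lem}
\begin{proof}
We may pass from $P$ to $P[[z_1,\dots,z_m]]$, adding the variables $z$ to all families and all parameter sequences. This preserves chains and does not change the quotient rings. By induction, it thus suffices to lift one direct link after adding variables.

So let $\bar P/\bar I\cong G/\jj$, with $G$ an Artinian complete intersection containing a field. By Cohen's structure theorem, $\bar P\cong\kappa[[x_1,\dots,x_N]]$ as rings. The field $\kappa$ is formally smooth over its prime field \cite[Thm.\ 26.9]{Matsumura}, and the maximal ideal of $G$ is nilpotent. Hence the surjection $\bar P\to G/\jj$ lifts to a ring map $\bar P\to G$.

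Sending variables $z_1,\dots,z_m$ to generators of $\jj$ extends this to a surjection $\bar P[[z]]\to G$, under which $\jj$ has preimage $(\bar I,z)$. Since $G$ is a complete intersection, the kernel is generated by a system of parameters \cite[Thm.\ 21.2]{Matsumura}. Lift this system to a parameter sequence $f$ contained in $(I,z)$. By Lemma \ref{Lem:Link}, the family $(f):(I,z)$ has fibre $G/(0:\jj)$.
\end{proof}

\subsection{Interpolating between two chains}
\begin{Prop}\label{Prop:Inter}
For $c=0,1$, let $I^c_0,\dots,I^c_r$ be a chain in $P$ with sequences $f^c_1,\dots,f^c_r$. Suppose that $I^0_0=I^1_0=I$. Then there are families $I^*_0=IP^*,I^*_1,\dots,I^*_r$ in $P^*$, and sequences $f^*_j$ of $N$ elements of $I^*_{j-1}\cap I^*_j$, such that for $1\le j\le r$:
\begin{enumerate}
\item $I^*_j=(f^*_j):I^*_{j-1}$ and $I^*_{j-1}=(f^*_j):I^*_j$;
\item $I^*_j\preceq I^c_j$ and $(f^*_j)\preceq(f^c_j)$, both for $c=0$ and for $c=1$.
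\end{enumerate}
If $I^*_{j-1}$ or $I^*_j$ is a proper ideal, then $f^*_j$ is a parameter sequence.
\end{Prop}
\begin{proof}
Let $P^\sharp$ be the semilocalization of $P[y]$ at the maximal ideals $(\MM,y)$ and $(\MM,y-1)$. We construct ideals $I^\sharp_j\subseteq P^\sharp$ such that, for $c=0,1$, the ideal $I^\sharp_jP_c$ is a family over $R_c$ and the image of $I^\sharp_j$ in $P^\sharp/(y-c)=P$ is $I^c_j$.

Start with $I^\sharp_0\coloneqq IP^\sharp$. Given $I^\sharp_{j-1}$, lift $f^c_j$ to a sequence $g^c$ in $I^\sharp_{j-1}$, and put
\[
f^\sharp_j\coloneqq(1-y)g^0+yg^1,\qquad I^\sharp_j\coloneqq(f^\sharp_j):I^\sharp_{j-1}.
\]
The sequence $f^\sharp_j$ reduces to $f^c_j$ modulo $y-c$, so it is a parameter sequence in $P_c$ over $R_c$. Lemma \ref{Lem:Link}, applied over $R_c$ with $\bb=(y-c)$, shows that $I^\sharp_j$ has the required properties. It also shows that $I^\sharp_{j-1}=(f^\sharp_j):I^\sharp_j$.

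Now let $I^*_j$ and $f^*_j$ be the extensions to $P^*$. The rings $P^*/I^*_j$ are flat over $R$, and (1) holds since colon ideals commute with localization. Property (2) is Lemma \ref{Lem:Axis}. It implies that $I^*_j$ and $(f^*_j)$ have fibres of finite length. Thus $I^*_j$ is a family, and $f^*_j$ is a parameter sequence whenever it lies in a proper ideal.
\end{proof}

\section{Fibres which are not minimal}\label{Sec:A}
In this section we prove Theorem \ref{Thm:A}. We first treat a single double link.

\subsection{Splitting off a complete intersection}
\begin{Prop}\label{Prop:Split}
Let $K$ be a proper family in an ambient ring $P$. Let $f$ and $g$ be parameter sequences contained in $K$, with $\deg(g)<\deg(f)$. Then the family $I\coloneqq(f):K$ satisfies $H^1_R\le H^1_{P/I}$.
\end{Prop}
\begin{proof}
Let $N$ be the relative dimension of $P$. Put $h\coloneqq(1-y)f+yg$, and
\[
T\coloneqq P_0\big/\big((h):KP_0\big).
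\]
Over $R_0$, the ideal $KP_0$ is a family containing the parameter sequence $h$. Hence $T/(y)=P/I$ by Lemma \ref{Lem:Link}(1).

The ring $C\coloneqq\bar P_0/(\bar h)$ is Cohen--Macaulay of dimension one, and $y$ is a regular element on it. By \eqref{Eq:Herbrand}, we have
\[
\deg(f)=\len(C/(y))=\sum\nolimits_\pp\len(C_\pp)\cdot\len\big(C/(\pp+(y))\big),
\]
where the sum is over the minimal primes of $C$. The contribution of the axis is $\len(\bar P^*/(\bar h))$. By Lemma \ref{Lem:Axis} with $c=1$, this is at most $\deg(g)$. Since $\deg(g)<\deg(f)$, the ring $C$ has a minimal prime different from the axis.

Let $\pp$ be the preimage of this prime in $P_0$. Then $\pp$ contains $\mm$ and $h$, and $\dim P_0/\pp=1$. The radical of $KP_0+\mm P_0$ is the axis, so $\pp$ does not contain $K$. It follows that
\[
T_\pp=(P_0)_\pp/(h).
\]
Moreover, $(P_0)_\pp$ is an ambient ring over $R$ of relative dimension $N$, because $\bar P_0$ is regular of dimension $N+1$. Using Lemma \ref{Lem:Lech}, Theorem \ref{Thm:BS} and Lemma \ref{Lem:Section}, in this order, we obtain
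\[
H^1_R\le H^1_{T_\pp}\le H^0_T\le H^1_{T/(y)}=H^1_{P/I}. \qedhere
\]
\end{proof}

\subsection{Chains of even length}
A chain which ends in a smaller degree may first pass through much larger degrees. Proposition \ref{Prop:Split} then applies only to an intermediate family, which says nothing about the first one. Interpolation removes this difficulty.

\begin{Thm}\label{Thm:A}
An Artinian local ring containing a field which is not minimal is a Hironaka fibre.
\end{Thm}
\begin{proof}
By Remark \ref{Rem:Cohen} and Lemma \ref{Lem:Lift}, it suffices to show that $H^1_R\le H^1_{P/I_0}$ for every chain $I_0,\dots,I_r$ in an ambient ring $P$ with $r$ even and $\deg I_r<\deg I_0$.

Apply Proposition \ref{Prop:Inter}, taking the alternating chain of $(I_0,f_1)$ for $c=0$ and the given chain for $c=1$. From $c=1$ we get
\[
\deg I^*_r\le\deg I_r<\deg I_0=\deg I^*_0.
\]
So there is an even $j$ with $\deg I^*_{j+2}<\deg I^*_j$. In particular, $I^*_j$ is a proper ideal. From $c=0$ we get $H^1_{P^*/I^*_j}\le H^1_{P/I_0}$, because $j$ is even. It thus remains to show that $H^1_R\le H^1_{P^*/I^*_j}$.

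Put $K\coloneqq I^*_{j+1}$, so that $I^*_j=(f^*_{j+1}):K$. If $K$ is the unit ideal, then $I^*_j=(f^*_{j+1})$, and we are done by Lemma \ref{Lem:Lech}. Otherwise, $f^*_{j+1}$ and $f^*_{j+2}$ are parameter sequences contained in $K$. By Lemma \ref{Lem:Link}(2), they satisfy
\[
\deg(f^*_{j+2})=\deg K+\deg I^*_{j+2}<\deg K+\deg I^*_j=\deg(f^*_{j+1}).
\]
We conclude by Proposition \ref{Prop:Split}, applied in the ambient ring $P^*$.
\end{proof}

\subsection{Criteria}
\begin{Cor}\label{Cor:Licci}
A ring which is linked to a complete intersection is a Hironaka fibre.
\end{Cor}
\begin{proof}
A complete intersection $G$ is directly linked to the zero ring. It is also directly linked to itself, via the ideal $(\epsilon)$ of $G[\epsilon]/(\epsilon^2)$. So the given ring is linked to the zero ring in an even number of steps.
\end{proof}

These fibres are unobstructed \cite{Buchweitz}, so Corollary \ref{Cor:Licci} overlaps with \cite{Herzog90}. It needs no assumption on the characteristic or on the residue fields.

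\begin{Cor}\label{Cor:Int}
Let $Q$ be a regular local ring containing a field, and $J$ an ideal primary to the maximal ideal. Suppose that $J$ contains a parameter ideal $\qq$ such that $\qq:J$ is not contained in the integral closure of $\qq$. Then $Q/J$ is a Hironaka fibre.
\end{Cor}
\begin{proof}
For a local ring $A$, the extension $A\to A[y]_{\mm_AA[y]}$ is faithfully flat and preserves Hilbert functions. Applying it to $Q$ and to the target of the flat homomorphism, we may assume that the residue field of $Q$ is infinite.

Put $K\coloneqq\qq:J$. If $K=Q$, then $Q/J$ is a complete intersection. Otherwise, $K$ has a reduction $\qq'$ which is a parameter ideal. By the theorem of Rees \cite[Thm.\ 11.3.1]{HS}, two nested ideals of finite colength in $Q$ have the same multiplicity only if they have the same integral closure. Hence
\[
\len(Q/\qq')=e(K)<e(\qq)=\len(Q/\qq).
\]
So $Q/J$ is linked in two steps to $Q/(\qq':K)$, which has smaller length.
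\end{proof}

\begin{Cor}\label{Cor:Graded}
Let $J\subset\kappa[X_1,\dots,X_N]$ be a homogeneous ideal which contains a regular sequence of forms of degrees $a_1\le\dots\le a_N$. If $F\coloneqq\kappa[X]/J$ is non-zero in degree $s\coloneqq\sum_{i\ge2}(a_i-1)$, then $F$ is a Hironaka fibre.
\end{Cor}
\begin{proof}
Let $\qq$ be generated by the regular sequence. The socle of $\kappa[X]/\qq$ lies in degree $s+a_1-1$. By duality, $(\qq:J)/\qq$ has dimension $\dim_\kappa F_s>0$ in degree $a_1-1$. So $\qq:J$ is not contained in the integrally closed ideal $(X)^{a_1}$, which contains $\qq$. Now apply Corollary \ref{Cor:Int}.
\end{proof}

\begin{Exm}\label{Exm:Obs}
Let $N=3$ and $a\ge4$, and put
\[
F\coloneqq\kappa[X]\big/\big((X_1^a,X_2^a,X_3^a)+(X)^{3a-4}\big).
\]
This ring is non-zero in degree $2a-2$, so it is a Hironaka fibre by Corollary \ref{Cor:Graded}.

It is directly linked to $\kappa[X]/(X)^2$, which is a singular point of the Hilbert scheme of four points in affine three-space. Linked rings have the same deformation space up to smooth factors \cite{Buchweitz}, so $F$ is obstructed.

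Over $R=\kappa[t]/(t^2)$, the ideal $(X_1^a-tX_1^2,X_2^a,X_3^a):(X)^2$ defines a flat deformation $(S,\nn)$ of $F$ by Lemma \ref{Lem:Link}. Here $tX_1^2\in\nn^4$, whereas $X_1^2$ has order $2$ in $F$. So this deformation is not tangentially flat.
\end{Exm}

\section{Linkage classes of tangentially flat fibres}\label{Sec:B}
The inequality $H^1_R(n)\le H^1_S(n)$ is unchanged if we reduce both rings modulo $\mm^{n+1}$. Throughout this section, we therefore assume that $R$ is Artinian.

Let $(P,\MM,\kappa)$ be an ambient ring, and put $\Gamma\coloneqq\gr R\otimes_k\kappa$. This is a graded Artinian local ring with $\dim_\kappa\Gamma=\len R$.

\subsection{Tangential flatness}
\begin{Lem}\label{Lem:grP}
We have $\MM^\delta\cap\mm^jP=\mm^j\MM^{\delta-j}$ for all $\delta,j\ge0$. If $P$ has relative dimension $N$, then $\gr P\cong\Gamma[X_1,\dots,X_N]$.
\end{Lem}
\begin{proof}
Let $x$ lift a regular system of parameters of $\bar P$. By Remark \ref{Rem:Flat}, the modules $(x)^i/(x)^{i+1}$ are free over the $R$-flat ring $P/(x)$. So $P/(x)^i$ is $R$-flat, and hence $(x)^i\cap\mm^jP=\mm^j(x)^i$. For $\delta\ge j$, the first claim now follows from
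\[
\MM^\delta\subseteq(x)^{\delta-j+1}+\mm^j\MM^{\delta-j}.
\]
For $\delta<j$ it is clear.

Thus $\MM^\delta$ induces the submodule $\mm^j/\mm^{j+1}\otimes_k\bar\MM^{\delta-j}$ of $\mm^jP/\mm^{j+1}P$. Counting lengths shows that the surjection $\Gamma[X]\to\gr P$ defined by $x$ is bijective.
\end{proof}

\begin{Def}
A proper family $I$ is \emph{tangentially flat} if $\gr(P/I)$ is a free $\Gamma$-module.
\end{Def}

\begin{Rem}\label{Rem:TF}
This only depends on the map $R\to P/I$, and it implies $H^1_R\le H^1_{P/I}$.

The $\kappa$-dimension of $\gr(P/I)$ is $\deg I\cdot\dim_\kappa\Gamma$. So $I$ is tangentially flat if and only if $\gr(P/I)$ is generated over $\Gamma$ by $\deg I$ elements. This in turn holds if and only if $\ini(I)\to\ini(\bar I)$ is surjective. In this case, freeness gives
\begin{equation}\label{Eq:in}
\ini(I)/\Gamma_+\ini(I)\cong\ini(\bar I).
\end{equation}
In particular, if $I$ is tangentially flat and $\bar I\subseteq\bar\MM^a$, then $I\subseteq\MM^a$.
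\end{Rem}

The following criterion is due to Herzog \cite{Herzog91}. We give a proof which does not use a coefficient field.

\begin{Lem}\label{Lem:Herzog}
Let $I$ be a proper family with fibre $F$. If $\Hom_{\gr\bar P}(\ini(\bar I),\gr F)$ vanishes in degrees $\le-2$, then $I$ is tangentially flat.
\end{Lem}
\begin{proof}
We induct on $\len R$. The case of a field is clear. Otherwise, take $j\ge1$ with $\mm^j\neq0=\mm^{j+1}$, and a non-zero $\epsilon\in\mm^j$. Let $P',\MM',I'$ be the reductions of $P,\MM,I$ modulo $\epsilon$. By induction $I'$ is tangentially flat, so it suffices to show that $\ini(I)\to\ini(I')$ is surjective.

Write $(S,\nn)$ for $P/I$. By flatness, multiplication by $\epsilon$ identifies $F$ with $\epsilon S$. Let $\Phi^\delta\subseteq F$ correspond to $\epsilon S\cap\nn^\delta$. Since $S$ is Artinian, there is a least integer $e\ge j$ such that $\Phi^\delta\subseteq\bar\nn^{\delta-e}$ for all $\delta$.

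Given $g'\in I'\cap(\MM')^\delta$, choose a lift $g\in\MM^\delta$. The image of $g$ in $S$ corresponds to an element $\theta(g)\in\Phi^\delta$, and every element of $\Phi^\delta$ arises in this way. If $e=j$, then $g-\epsilon u\in I$ for some $u\in\MM^{\delta-j}$. This is a lift of $g'$ to $I\cap\MM^\delta$, and we are done.

Suppose that $e>j$. By Lemma \ref{Lem:grP} and the identification $\mm^jP=\mm^j\otimes_k\bar P$, we have $\MM^\delta\cap\epsilon P=\epsilon\MM^{\delta-j}$. So $\theta(g)$ is determined by $g'$ modulo $\bar\nn^{\delta-j}\subseteq\bar\nn^{\delta-e+1}$. If $g'\in(\MM')^{\delta+1}$, then $\theta(g)\in\bar\nn^{\delta-e+1}$. Since $\theta(ug)=\bar u\,\theta(g)$ for $u\in P$, we obtain a $\gr P'$-linear map
\[
\ini(I')\to\gr F
\]
of degree $-e$. It is non-zero by minimality of $e$. By \eqref{Eq:in} for $I'$, it factors through $\ini(\bar I)$. As $e\ge2$, this contradicts the hypothesis.
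\end{proof}

\subsection{Links which preserve tangential flatness}
Fix integers $N$ and $a\ge2$, and put $b\coloneqq(N-1)(a-1)$.

\begin{Def}
An Artinian local ring is \emph{of type $(N,a)$} if its associated graded ring is a quotient of a polynomial ring in variables $X_1,\dots,X_N$ by an ideal $J$ with $(X)^b\subseteq J\subseteq(X)^a$.
\end{Def}

Such a ring has embedding dimension $N$. In the next statement, the relative dimension of $P$ is arbitrary.

\begin{Prop}\label{Prop:Strict}
Let $I$ be a tangentially flat family with fibre of type $(N,a)$. Let $f$ be a parameter sequence contained in $I$, such that $\bar P/(\bar f)$ has embedding dimension at most $N$ and length at most $a^N$. Then $I'\coloneqq(f):I$ is a tangentially flat family with fibre of type $(N,a)$.
\end{Prop}
\begin{proof}
If $P$ has relative dimension $N+m$, then $m$ of the elements of $\bar f$ are part of a regular system of parameters. After dividing out the corresponding elements of $f$, we may assume that $m=0$. Then $\bar I\subseteq\bar\MM^a$, and so $I\subseteq\MM^a$ by Remark \ref{Rem:TF}. Let $\varphi$ be the sequence of classes of the elements of $f$ in $\MM^a/\MM^{a+1}$.

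We have $(\bar f)\subseteq\bar\MM^a$ and $e((\bar f))\le a^N=e(\bar\MM^a)$. Hence $\deg(f)=a^N$, and $(\bar f)$ is a reduction of $\bar\MM^a$ by the theorem of Rees. So the image $\bar\varphi$ of $\varphi$ in $\kappa[X]=\gr\bar P$ is a system of parameters.

By Lemma \ref{Lem:grP}, the localization of $\gr P$ at its irrelevant ideal is an ambient ring over $\gr R$. In it, $\ini(I)$ is a family of degree $\deg I$ which contains the parameter sequence $\varphi$. All homogeneous ideals below have finite colength, so we suppress the localization. By Lemma \ref{Lem:Link}, the ideal
\[
K\coloneqq(\varphi):\ini(I)
\]
is a family of degree $a^N-\deg I=\deg I'$. Its image in $\kappa[X]$ is $\bar K=(\bar\varphi):\ini(\bar I)$.

The socle of $\kappa[X]/(\bar\varphi)$ lies in degree $N(a-1)=a+b-1$. So in this ring the ideals $(X)^a$ and $(X)^b$ are each other's annihilators. From $(X)^b\subseteq\ini(\bar I)\subseteq(X)^a$ we thus get
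\begin{equation}\label{Eq:type}
(X)^b\subseteq\bar K\subseteq(X)^a.
\end{equation}
In particular $\deg I'>0$, so $I'$ is proper.

The ideals $(\varphi)\subseteq\ini((f))$ both have colength $a^N\len R$, and hence are equal. Therefore
\[
\ini(I')\cdot\ini(I)\subseteq\ini((f))=(\varphi),
\]
which means that $\ini(I')\subseteq K$. Both of these ideals have colength $\deg I'\cdot\len R$, so $\ini(I')=K$. It follows that $\gr(P/I')$ is generated over $\Gamma$ by $\deg I'$ elements. By Remark \ref{Rem:TF}, the family $I'$ is tangentially flat and $\ini(\bar I')=\bar K$. Its fibre is of type $(N,a)$ by \eqref{Eq:type}.
\end{proof}

\subsection{Whole linkage classes}
\begin{Thm}\label{Thm:B}
Let $F'$ be an Artinian local ring containing a field, with $\gr F'=\kappa[X_1,\dots,X_N]/J$. Suppose that for some $a\ge 2$:
\begin{enumerate}
\item[(a)] $(X)^{(N-1)(a-1)}\subseteq J\subseteq (X)^a$, and $J$ contains a regular sequence of $N$ forms of degree $a$;
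\item[(b)] $\Hom_{\kappa[X]}(J,\gr F')$ vanishes in degrees $\le -2$.
\end{enumerate}
Then every ring linked to $F'$, in any number of steps, is a Hironaka fibre.
\end{Thm}
\begin{proof}
We use Remark \ref{Rem:Cohen} and Lemma \ref{Lem:Lift}, and read the resulting chain backwards. It then suffices to show that $H^1_R\le H^1_{P/I_r}$ for every chain $I_0,\dots,I_r$ in an ambient ring $P$ such that $I_0$ has fibre $F'$.

Let $N+m$ be the relative dimension of $P$. Since $F'$ has embedding dimension $N$, there are $z_1,\dots,z_m\in I_0$ which map to part of a regular system of parameters of $\bar P$. Then $P/(z)$ is an ambient ring of relative dimension $N$, and we can identify the initial ideal of $\bar I_0/(\bar z)$ with $J$. By (b) and Lemma \ref{Lem:Herzog}, the family $I_0$ is tangentially flat.

By (a), we can extend $z$ to a parameter sequence $f$ contained in $I_0$, by adding $N$ elements whose initial forms in $\gr(\bar P/(\bar z))$ are a regular sequence of degree $a$. The ring $\bar P/(\bar f)$ has embedding dimension $N$ and length $a^N$.

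Apply Proposition \ref{Prop:Inter}, taking the alternating chain of $(I_0,f)$ for $c=0$ and the given chain for $c=1$. We claim that each $I^*_j$ is a tangentially flat family with fibre of type $(N,a)$.

For $j=0$ this holds because passing from $P$ to $P^*$ changes the associated graded rings only by the field extension $\kappa\subset\kappa(y)$. Suppose that it holds for $j-1$. Then $I^*_{j-1}$ is proper, so $f^*_j$ is a parameter sequence. Since $(f^*_j)\preceq(f)$, the ring $\bar P^*/(\bar f^*_j)$ has embedding dimension at most $N$ and length at most $a^N$. Proposition \ref{Prop:Strict} now gives the claim for $j$.

Finally, Remark \ref{Rem:TF} and $I^*_r\preceq I_r$ give
\[
H^1_R\le H^1_{P^*/I^*_r}\le H^1_{P/I_r}. \qedhere
\]
\end{proof}

\begin{Rem}
In this proof, the degrees of the $I^*_j$ alternate between $\len F'$ and $a^N-\len F'$. Hence $\deg I_r\ge\len F'$ whenever $r$ is even. Taking $R$ to be a field, we see that $F'$ is minimal, so Theorem \ref{Thm:B} does not follow from Theorem \ref{Thm:A}.
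\end{Rem}

\begin{Exm}
Suppose that $N\ge2$, that $J$ is generated in degree $a$, and that the relations between its generators are generated by linear ones. Then (b) holds. Indeed, a homomorphism $J\to\kappa[X]/J$ of degree $\le-2$ sends the generators and the linear relations into degrees $<a$, where $\kappa[X]/J$ agrees with $\kappa[X]$. So it lifts to a homomorphism $J\to\kappa[X]$. Since $J$ has grade at least two, the lift is multiplication by a form of negative degree, hence zero.

In particular, for $N\ge3$ and $a\ge2$, every ring linked to $\kappa[X_1,\dots,X_N]/(X)^a$ is a Hironaka fibre.
\end{Exm}

\section{Fibres of positive dimension and localization}\label{Sec:Pos}
The following two standard reductions carry Theorems \ref{Thm:A} and \ref{Thm:B} over to the original questions.

\subsection{Arbitrary flat homomorphisms}
\begin{Prop}
Let $R\to S$ be a flat local homomorphism with closed fibre of dimension $d$. Let $\PP\supseteq\mm\hat S$ be a prime of $\hat S$ with $\dim\hat S/\PP=d$. If $(\hat S/\mm\hat S)_\PP$ is a Hironaka fibre, then $H^{d+1}_R\le H^1_S$.
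\end{Prop}
\begin{proof}
The map $R\to\hat S_\PP$ is flat and local, with the given ring as closed fibre. Summing the resulting inequality $d$ times and applying Theorem \ref{Thm:BS} gives
\[
H^{d+1}_R\le H^{d+1}_{\hat S_\PP}\le H^1_{\hat S}=H^1_S. \qedhere
\]
\end{proof}

\subsection{Localization without excellence}
\begin{Prop}
Let $A$ be any local ring, and $\pp$ a prime with $\dim A/\pp=d\ge1$. Let $\PP\supseteq\pp\hat A$ be a prime of $\hat A$ with $\dim\hat A/\PP=d$. If $(\hat A/\pp\hat A)_\PP$ is a Hironaka fibre, then $H^d_{A_\pp}\le H^0_A$.
\end{Prop}
\begin{proof}
The prime $\PP$ is minimal over $\pp\hat A$, so it contracts to $\pp$ by going-down. Thus $A_\pp\to\hat A_\PP$ is flat and local, with the given ring as closed fibre. Since $d\ge1$, Theorem \ref{Thm:BS} gives
\[
H^d_{A_\pp}\le H^d_{\hat A_\PP}\le H^0_{\hat A}=H^0_A. \qedhere
\]
\end{proof}

\end{document}
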